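\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\wsto}{\stackrel{\star}{\rightharpoonup}}
\begin{document}
\title{A contraction property and the selection of final patterns\\
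in a degenerate migration-consumption model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the no-flux problem for
\[
u_t=\kappa\Del\big(u\phi(v)\big),\qquad v_t=\Del v-uv,\qquad\qquad(\star)
\]
with $\phi(0)=0<\phi'(0)$, cells stop moving as the nutrient runs out, and $u$ approaches a final state $u_\infty$. We determine this state explicitly in the limit of fast motility $\kappa\to\infty$, in arbitrary smoothly bounded domains of dimension $n\le3$.

For the prototype $\phi(v)=v$, the distance between any two solutions of equal mass is shown to be nonincreasing when it is measured by the sum of an $H^{-2}$ type energy and a relative entropy. This leads to the following trichotomy for data of any size. Let $a$ be the mean cell density, and let $\psi$ be the first nonconstant component of $v_0$ in its expansion into Neumann eigenfunctions, with eigenvalue $\mu$. If $a\le\mu$, then $u_\infty$ tends to the constant $a$. If $\mu<a\le a_\star$, with an explicit $a_\star$, it tends to a profile $\mu c/(c+\psi)$ which depends on $u_0$ only through $a$. If $a>a_\star$, which is possible when $n=3$ but not when $n\le 2$, the excess mass condenses at the minimum points of $\psi$. In a three-dimensional ball this produces a Dirac mass on the boundary. The same trichotomy holds for general $\phi$ at low nutrient levels, provided that $\mu$ is the first positive eigenvalue and is simple.\\[5pt]
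{\bf Key words:} chemotaxis; degenerate diffusion; relative entropy; pattern formation; critical mass\\
{\bf MSC 2020:} 35B36 (primary); 35B25, 35B40, 35K65, 92C17 (secondary)
\end{abstract}

\section{Introduction}

This paper is concerned with the structures that are eventually formed by solutions of
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\kappa\Del\big(u\phi(v)\big), & x\in\Om,\ t>0,\\[1mm]
v_t=\Del v-uv, & x\in\Om,\ t>0,\\[1mm]
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Om,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\Om,
\end{array}\right.
\end{equation}
where $\Om\subset\R^n$ is a bounded domain with smooth boundary and $\kappa>0$. Here $u$ is the density of a bacterial population which consumes a nutrient of concentration $v$, and whose members adjust their motility to the concentration at their own position (cf.~\cite{Fu}). Since starving bacteria hardly move (\cite{Kaw}), we assume that
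\begin{equation}\label{phi}
\phi\in C^\infty([0,\infty)),\qquad \phi(0)=0,\qquad \phi'(0)>0,\qquad \phi>0\ \mbox{ on }(0,\infty),
\end{equation}
the prototype being $\phi(s)=s$. The initial data will be such that
\begin{equation}\label{init}
u_0,v_0\in W^{1,\infty}(\Om),\qquad 0\le u_0\not\equiv0,\qquad v_0>0\ \mbox{ in }\bom .
\end{equation}

\noindent{\bf Final states in the presence of degeneracy.}\quad
If $\phi$ is positive also at the origin, then $u$ becomes spatially homogeneous in the large time limit (\cite{LW}, \cite{Lau1}). Winkler \cite{Win} showed that a degeneracy as in (\ref{phi}) changes this picture. In convex domains with $n\le2$ he constructed global solutions, proved that $u(\cdot,t)$ converges weakly to some $u_\infty$, and raised the problem of describing this limit. He found that $u_\infty$ is nonconstant if $u_0$ is nonconstant and $v_0$ is small. Results of the same kind hold for weak solutions and stronger degeneracies (\cite{WinNon}, \cite{Lau2}).

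All these results rest on an estimate which keeps $u_\infty$ close to $u_0$. They show that a given structure can {\em persist}, but they do not tell whether (\ref{0}) can {\em create} a structure, or what it would look like. For related models, the literature contains results on continuous dependence of final states (\cite{Win26}), on local stability of profiles maintained by a boundary supply of nutrient (\cite{CLS}), and on large densities when the signal is produced rather than consumed (\cite{FS}, \cite{Heg}). We know of no earlier result that identifies a nonconstant final state in (\ref{0}).

Let us fix some notation. We write $\ov f$ for the spatial mean of $f$, $f^\circ:=f-\ov f$ and $\|f\|_q:=\|f\|_{L^q(\Om)}$. Integrable functions are identified with measures on $\bom$, and $\la\rho,f\ra:=\int_{\bom}f\,d\rho$. With $(e^{\tau\Del})_{\tau\ge0}$ denoting the Neumann heat semigroup,
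\begin{equation}\label{N}
N\rho:=\int_0^\infty\big(e^{\tau\Del}\rho-\ov\rho\big)\,d\tau
\end{equation}
is the solution with mean zero of the Neumann problem for $-\Del N\rho=\rho-\ov\rho$. Throughout,
\[
a:=\ov{u_0}\qquad\mbox{and}\qquad m:=a|\Om|,
\]
and $\MM_a$ is the set of nonnegative Radon measures of mass $m$ on $\bom$. The following preparatory statement defines the object of our study.

\begin{prop}\label{prop1}
Let $n\ge1$ and $\kappa>0$, and assume (\ref{phi}) and (\ref{init}). Then (\ref{0}) has a global classical solution with $u\ge0$ and $v>0$. Moreover, there is $u_\infty\in\MM_a$ with $Nu_\infty\in L^\infty(\Om)$ such that $u(\cdot,t)\wsto u_\infty$ in the sense of measures as $t\to\infty$.
\end{prop}

\noindent{\bf A contraction property. Main results I.}\quad
Our analysis is based on an exact dissipative structure of the prototype, which compares two arbitrary solutions and requires neither smallness nor convexity. We state it for $\kappa=1$, to which the general case is reduced on replacing $v$ with $\kappa v$.

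\begin{theo}\label{theo2}
Let $n\ge1$, $\kappa=1$ and $\phi(s)=s$, and let $(u,v)$ and $(U,V)$ be two solutions as in Proposition \ref{prop1} with $\io u_0=\io U_0$. Then
\[
H:=\frac12\io\big|N(u-U)-(v-V)^\circ\big|^2+\io\Big(v-V-V\ln\frac vV\Big)
\]
satisfies
\begin{equation}\label{H}
H'=-\io|\na(v-V)|^2-\io V\Big|\na\ln\frac vV\Big|^2-\io U\Big(v-V-V\ln\frac vV\Big)\le0\qquad\mbox{for all }t>0 .
\end{equation}
Consequently, $\|N(u_\infty-U_\infty)\|_2^2\le2H(0)$. In particular, if $v_0=V_0$, then
\[
\|N(u_\infty-U_\infty)\|_2\le\|N(u_0-U_0)\|_2 .
\]
\end{theo}

\noindent{\bf Selection of patterns and two critical densities. Main results II.}\quad
Natural comparison solutions are obtained by asking $uv$ to be spatially constant. If $-\Del\psi=\mu\psi$ under Neumann conditions and $c>-\min\psi$, then for every $A>0$ and $\kappa>0$ the pair
\begin{equation}\label{sep}
U(x)=\frac{\mu c}{c+\psi(x)},\qquad V(x,t)=Ae^{-\mu t}\big(c+\psi(x)\big)
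\end{equation}
solves (\ref{0}) with $\phi(s)=s$. We shall see that these solutions and their limiting cases describe the fate of every sufficiently motile population.

Let $z\in W^{1,\infty}(\Om)$ be nonconstant and positive in $\bom$; this will be the shape of the initial nutrient distribution. Let $\mu$ be the least positive Neumann eigenvalue of $-\Del$ such that the orthogonal projection $\psi$ of $z$ onto the corresponding eigenspace is nontrivial. For generic $z$ this is the first positive eigenvalue $\mu_1$. We put
\[
c_\star:=-\min_{\bom}\psi>0,\qquad Z:=\{x\in\bom\ |\ \psi(x)=-c_\star\},\qquad
a_\star:=\frac1{|\Om|}\io\frac{\mu c_\star}{c_\star+\psi}\in(\mu,\infty].
\]
The mean of $\mu/(1+s\psi)$ is a strictly convex function of $s\in[0,1/c_\star)$ whose derivative vanishes at $s=0$. It therefore increases from $\mu$ to $a_\star$, so that for $\mu<a\le a_\star$ there is a unique $c\ge c_\star$ for which $\mu c/(c+\psi)$ has mean $a$. For $a>a_\star$ we let $c:=c_\star$. We then define $\PP\subset\MM_a$ by
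\begin{equation}\label{P}
\PP:=\left\{\begin{array}{ll}
\{a\} & \mbox{if }a\le\mu,\\[2mm]
\Big\{\dfrac{\mu c}{c+\psi}\Big\} & \mbox{if }\mu<a\le a_\star,\\[3mm]
\Big\{\dfrac{\mu c_\star}{c_\star+\psi}+\Sigma\ \Big|\ \Sigma\ge0,\ {\rm supp}\,\Sigma\subset Z,\ \Sigma(Z)=(a-a_\star)|\Om|\Big\}\quad & \mbox{if }a>a_\star .
\end{array}\right.
\end{equation}
When $n\le3$, the metric ${\rm dist}(\rho,\tilde\rho):=\|N(\rho-\tilde\rho)\|_2$ induces the weak-$\star$ topology on $\MM_a$ (see Section \ref{sec4}). Our main result reads as follows.

\begin{theo}\label{theo3}
Let $n\le3$ and $a>0$, let $z$, $\mu$ and $\PP$ be as above, and let $v_0=\eps z$. Suppose that
\begin{itemize}
\item[(I)] $\phi(s)=s$ and $\eps>0$ is arbitrary, or that
\item[(II)] $\phi$ satisfies (\ref{phi}), $\mu=\mu_1$ is a simple eigenvalue, and $0<\eps\le\eps_0$ with a suitable $\eps_0=\eps_0(\Om,a,z,\phi)>0$.
\end{itemize}
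Then the final state of (\ref{0}) satisfies
\[
{\rm dist}(u_\infty,\PP)\to0\qquad\mbox{as }\kappa\eps\to\infty,
\]
uniformly with respect to all nonnegative $u_0\in W^{1,\infty}(\Om)$ with $\ov{u_0}=a$.
\end{theo}

Thus the population forgets everything about $u_0$ except its mass, and $a=\mu$ is the exact threshold for pattern formation in this limit. Above it, fast diffusion creates heterogeneity instead of removing it. The pattern does not depend on the size of $\psi$, so that it emerges at full strength even if $u_0$ is constant and $z$ is arbitrarily close to a constant. The persistence result of \cite{Win} belongs to the opposite regime of small $\kappa\eps$.

The second threshold $a_\star$ distinguishes three-dimensional domains from those considered in \cite{Win}.

\begin{cor}\label{cor4}
Under the assumptions of Theorem \ref{theo3}, the following holds as $\kappa\eps\to\infty$.
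\begin{itemize}
\item[(i)] If $n\le2$, then $a_\star=\infty$, so that the limit of $u_\infty$ is a smooth function for every $a>0$.
\item[(ii)] If $\Om=(0,\pi)$, $\pm\int_0^\pi z(x)\cos x\,dx>0$ and $a>1$, then
\[
u_\infty\wsto\frac1{1\pm\sqrt{1-a^{-2}}\,\cos x}.
\]
\item[(iii)] If $\Om$ is a ball in $\R^3$, $\phi(s)=s$ and $\mu=\mu_1$, then $a_\star<\infty$ and $Z=\{x_0\}$ with some $x_0\in\partial\Om$. For every $a>a_\star$,
\[
u_\infty\wsto\frac{\mu c_\star}{c_\star+\psi}+(a-a_\star)|\Om|\,\delta_{x_0}.
\]
\end{itemize}
\end{cor}

In (iii), consumption alone drives a positive fraction of the population into one point. In general, the location of this condensate is that of the cold spots of $\psi$, familiar from the hot spots problem (\cite{BB}). The mechanism resembles Bose--Einstein condensation, where a family of regular equilibria can likewise carry only a finite mass (cf.~\cite{Tos}). The atom appears only in the limit, because $Nu_\infty$ is bounded for each fixed $\kappa$.

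Formally, large $\kappa$ forces $u\phi(v)$ to be spatially constant. This reasoning fails after a time of order $\ln(\kappa\eps)$, when $\kappa v$ has dropped to order one, and it is then that the final state is decided. We shall show that the relative entropy between $v$ and a reference function such as that in (\ref{sep}) decays faster than the nutrient itself (Sections \ref{sec4} and \ref{sec5}). A variant of $H$ is therefore already small while the cells are still fast, and its almost monotonicity carries this smallness through the final stage (Section \ref{sec6}). Since $N\rho\in L^2(\Om)$ for all measures $\rho$ when $n\le3$, singular patterns need no separate treatment.

We leave open the case $n\ge4$, the distribution of $\Sigma$ when $Z$ has more than one point, and the case of nonlinear $\phi$ outside (II).

\section{Global solutions. Proof of Proposition \ref{prop1}}

The use of a potential of $u$ in systems of this type goes back to \cite{FJ}; see \cite{Lau2} for the case of consumption. We combine it with the function $-\ln v$, which also underlies the positivity estimate in \cite{Win}. The passage through a H\"older estimate for the potential follows \cite{FS}.\\[5pt]
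\proofof{Proposition \ref{prop1}}
We may absorb $\kappa$ into $\phi$. The theory of triangular systems (\cite[Theorems 14.4, 14.6 and 15.5]{Ama}) provides a unique maximal solution which is continuous in $\bom\times[0,T)$ and smooth for $t>0$, with $u\ge0$ and $v>0$. If $T<\infty$, then $u+v+1/v$ is unbounded. Clearly,
\begin{equation}\label{basic}
\io u=m,\qquad v\le\|v_0\|_\infty,\qquad \int_t^T\io uv\le\io v(\cdot,t)\qquad\mbox{for }t\in[0,T).
\end{equation}
Let $\Lambda:=\sup\{\phi(s)/s\ |\ 0<s\le\|v_0\|_\infty\}$. The function $w:=Nu$ satisfies
\begin{equation}\label{w}
-\Del w=u-a\qquad\mbox{and}\qquad w_t=-\big(u\phi(v)\big)^\circ .
\end{equation}
Thus $w_t\le\Lambda\,\ov{uv}$, and $w$ is bounded from above by (\ref{basic}). It is bounded from below by (\ref{N}), because $e^{\tau\Del}u\ge0$ and $\|e^{\tau\Del}u-a\|_\infty\le Cme^{-\mu_1\tau}$ for $\tau\ge1$. Now
\[
(\partial_t-\Del)\big(-\ln v-w+\Lambda v-at\big)=-|\na\ln v|^2+\big(u\phi(v)\big)^\circ-\Lambda uv\le0,
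\]
and the maximum principle yields $c_1>0$ such that $v\ge c_1e^{-at}$ in $\Om\times(0,T)$.

Suppose that $T<\infty$. The bounded function $W:=w-\int_0^t\ov{u\phi(v)}\,ds$ solves the uniformly parabolic Neumann problem for
\begin{equation}\label{W}
W_t=\phi(v)\Del W-a\phi(v).
\end{equation}
By the Krylov--Safonov estimate up to the boundary (\cite[Chapter VII]{Lie}), there is $\theta\in(0,1)$ such that $w(\cdot,t)$ is bounded in $C^\theta(\bom)$ for $t\in[T/4,T)$. For $\vartheta\in(0,1)$ and $\tau\in(0,T)$ we have (\cite[Chapters 2 and 3]{Lun})
\[
\tau\|\Del e^{\tau\Del}f\|_\infty+\|e^{\tau\Del}f-f\|_\infty\le C\tau^{\vartheta/2}\|f\|_{C^\vartheta(\bom)},
\qquad \|e^{\tau\Del}f\|_{C^\vartheta(\bom)}\le C\tau^{-\vartheta/2}\|f\|_\infty .
\]
At all times in $[T/4,T)$ it follows that
\[
0\le e^{\tau\Del}(uv)\le\|v_0\|_\infty\big(a-\Del e^{\tau\Del}w\big)\le C\tau^{\theta/2-1},
\qquad\mbox{hence}\qquad \|e^{\tau\Del}(uv)\|_{C^{\theta/2}(\bom)}\le C\tau^{\theta/4-1}.
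\]
Duhamel's formula therefore bounds $v(\cdot,t)$ in $C^{\theta/2}(\bom)$ for $t\in[T/2,T)$. Applied between two such times $t$ and $t+\tau$, it also gives $\|v(\cdot,t+\tau)-v(\cdot,t)\|_\infty\le C\tau^{\theta/4}$. The coefficients in (\ref{W}) are thus uniformly H\"older continuous, and Schauder estimates show that $u=a-\Del W$ is bounded near $t=T$. This contradiction proves that $T=\infty$.

Finally, (\ref{basic}) and (\ref{w}) imply that $w(\cdot,t)$ converges in $L^1(\Om)$ to a bounded function. The set $\MM_a$ is weak-$\star$ compact, $N$ is injective on it, and $\io\zeta N\rho=\la\rho,N\zeta\ra$ for continuous $\zeta$. Hence $u(\cdot,t)\wsto u_\infty$ with some $u_\infty\in\MM_a$, and
\begin{equation}\label{tail}
\|w(\cdot,t)-Nu_\infty\|_1\le2\Lambda\io v(\cdot,t)\qquad\mbox{for all }t\ge0 .
\end{equation}
\qed

\section{A relative entropy identity. Proof of Theorem \ref{theo2}}

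For $V>0$ and $y>-V$ we let
\[
F(V,y):=y-V\ln\Big(1+\frac yV\Big),\qquad\mbox{and}\qquad F(0,y):=y\quad\mbox{for }y>0 .
\]
Given functions $v$ and $V$, we shall always write
\[
\ell:=\ln\frac vV\qquad\mbox{and}\qquad R:=\io F(V,v-V)=\io V\big(e^\ell-1-\ell\big).
\]
The function $F$ is nonnegative and homogeneous of degree one. It decreases with respect to $y$ on $(-V,0)$, and it is nonincreasing with respect to $V$, since $\partial_VF=\frac y{V+y}-\ln(1+\frac yV)\le0$.

The following computation is in the spirit of the general relative entropy method (\cite{MMP}). It involves only the second equation in (\ref{0}).

\begin{lem}\label{lem31}
Let $v$ and $V$ be positive classical solutions of $v_t=\Del v-uv$ and $V_t=\Del V-UV$ under Neumann conditions, with continuous $u$ and $U$. Then
\begin{equation}\label{R}
R'+\io V|\na\ell|^2+\io UF(V,v-V)=-\io(u-U)(v-V).
\end{equation}
\end{lem}
\proof
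We have $R'=\io(1-e^{-\ell})v_t-\io\ell V_t$. Since $e^{-\ell}\na v=V\na\ell+\na V$, the diffusive terms contribute
\[
-\io e^{-\ell}\na\ell\cdot\na v+\io\na\ell\cdot\na V=-\io V|\na\ell|^2 .
\]
The remaining integrand is $-u(v-V)+UV\ell=-(u-U)(v-V)-UF(V,v-V)$.
\qed

For the prototype, the right-hand side of (\ref{R}) is cancelled exactly by the derivative of a quadratic expression. This expression lies one order of differentiation below the usual duality functional (\cite{TW}, \cite{Win}).\\[5pt]
\proofof{Theorem \ref{theo2}}
Let $y:=N(u-U)-(v-V)^\circ$. By (\ref{w}), the terms containing $uv-UV$ cancel in $y_t$, so that $y_t=-\Del(v-V)$. As the masses coincide, $-\Del y=u-U+\Del(v-V)$. Hence
\[
\frac12\frac d{dt}\io y^2=\io(u-U)(v-V)-\io|\na(v-V)|^2,
\]
and adding (\ref{R}) gives (\ref{H}). In particular, $\|(v-V)^\circ\|_2\to0$ along some sequence $t_j\to\infty$. Since $N(u-U)$ is bounded and tends to $N(u_\infty-U_\infty)$ in $L^1(\Om)$, the remaining claims follow from $H(t_j)\le H(0)$.
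\qed

\section{Fast motility: A decomposition of the signal}\label{sec4}

From now on the hypotheses of Theorem \ref{theo3} are in force. Replacing $v$ with $\kappa\phi'(0)v$ leaves $u$ unchanged and leads to
\[
u_t=\Del\big(u\Phi(v)\big),\qquad v_t=\Del v-uv,\qquad v(\cdot,0)=\lam z,\qquad \lam:=\kappa\eps\phi'(0),
\]
where $\Phi(s):=\kappa\phi\big(\frac s{\kappa\phi'(0)}\big)$. By Taylor's formula,
\begin{equation}\label{Phi}
|\Phi(s)-s|\le\frac\sigma\lam s^2\qquad\mbox{for }0\le s\le\lam\|z\|_\infty ,
\end{equation}
where $\sigma=0$ in case (I), and $\sigma=C(\phi,z)\eps$ in case (II) if $\eps\le1$. We assume that $\lam\ge2$ and $\sigma\le1$. All constants below depend only on $\Om$, $a$ and $z$, and not on $\lam$, $\sigma$, $\Phi$ or $u_0$.

Since $n\le3$, the standard smoothing estimates (\cite[Lemma 1.3]{Win10}) give
\begin{equation}\label{heat}
\|e^{\tau\Del}f^\circ\|_{W^{1,4/3}(\Om)}\le C\big(1+\tau^{-7/8}\big)e^{-\mu_1\tau}\|f\|_1\qquad\mbox{for all }\tau>0 .
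\end{equation}
Thus $N\MM_a$ is bounded in $W^{1,4/3}(\Om)$, which is compactly embedded into $L^2(\Om)$. In particular, the metric dist does induce the weak-$\star$ topology on $\MM_a$.

We split the nonconstant part of the signal according to
\begin{equation}\label{split}
v^\circ=g+h,\qquad g(\cdot,t):=\lam e^{t\Del}z^\circ+\int_0^te^{(t-s)\Del}k^\circ(\cdot,s)\,ds,\qquad k:=u\big(\Phi(v)-v\big).
\end{equation}
In case (I), $g$ simply solves the heat equation. With $w=Nu$ as before, (\ref{w}) shows that $h_t-\Del h=w_t$ and $h(\cdot,0)=0$. Therefore $p:=w-h$ satisfies
\begin{equation}\label{p}
p_t=-\Del h,\qquad p_t-\Del p=u-a,\qquad p(\cdot,0)=Nu_0,
\end{equation}
all these functions having mean zero and obeying Neumann conditions. The point of (\ref{split}) is that $h$ remains bounded as $\lam\to\infty$, and that its interaction with $u$ is governed by an energy.

\begin{lem}\label{lem41}
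The functions $w$, $p$ and $h$ are bounded in $W^{1,4/3}(\Om)$ by some $C$ for all $t\ge0$. For each $\rho\in\MM_a$, the energy $E_\rho:=\frac12\|p-N\rho\|_2^2$ satisfies $E_\rho\le C$ and
\begin{gather}
E_\rho'+\|\na h\|_2^2=\la u-\rho,h\ra,\label{E}\\
\frac d{dt}\Big\{\io v+E_\rho\Big\}+\la\rho,v\ra\le2m\|g\|_\infty .\label{mass}
\end{gather}
\end{lem}
\proof
By (\ref{N}) and (\ref{p}),
\[
p(\cdot,t)=\int_t^\infty e^{\tau\Del}u_0^\circ\,d\tau+\int_0^te^{\tau\Del}u^\circ(\cdot,t-\tau)\,d\tau ,
\]
so that the bounds follow from (\ref{heat}). Next, $E_\rho'=-\io(w-N\rho-h)\Del h$, which is (\ref{E}). Finally, as $u$ and $\rho$ have the same mass, $\frac d{dt}\io v=-\la\rho,v\ra-\la u-\rho,g+h\ra$. Together with (\ref{E}) this gives (\ref{mass}).
\qed

We next show that $g$ is dominated by a single mode. Let $\mu^+$ be the least eigenvalue larger than $\mu$. We put
\[
\alpha:=\min\{a,\mu\},\qquad\beta:=\tfrac34\alpha,
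\]
and fix $\mu'\in(\alpha,\min\{2\beta,\mu^+\})$, requiring in addition that $\mu'<\mu$ if $a<\mu$. The times
\[
T_1:=\frac{\ln\lam}\beta\qquad\mbox{and}\qquad T_2:=\frac{2\ln\lam}{\mu'}
\]
then satisfy $T_2-T_1\to\infty$ as $\lam\to\infty$.

\begin{lem}\label{lem42}
There is $\sigma_0=\sigma_0(\Om,a,z)\in(0,1]$ such that if $\sigma\le\sigma_0$, then
\begin{equation}\label{M}
\|v(\cdot,t)\|_\infty\le C\big(\lam e^{-\beta t}+1\big)\qquad\mbox{for all }t\ge0,
\end{equation}
and with some number $b\in[\frac12,2]$, which may depend on the solution,
\begin{equation}\label{g}
\big\|g(\cdot,t)-b\lam e^{-\mu t}\psi\big\|_\infty\le C\lam e^{-\mu't}\qquad\mbox{for all }t\in[0,T_2].
\end{equation}
\end{lem}
\proof
The function $M(t):=\|v(\cdot,t)\|_\infty$ is nonincreasing. For integers $i\ge0$ and $t\ge i$ let
\[
k_i(t):=\int_i^{\min\{t,i+1\}}e^{(t-s)\Del}k(\cdot,s)\,ds,\qquad\mbox{so that}\qquad g(\cdot,t)=\lam e^{t\Del}z^\circ+\sum_{i\le t}k_i(t)^\circ .
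\]
For $s\ge i$ we have $|k|\le\sigma\lam^{-1}M(i)uv$ by (\ref{Phi}), while
\[
\int_i^te^{(t-s)\Del}(uv)\,ds=e^{(t-i)\Del}v(\cdot,i)-v(\cdot,t)\le M(i).
\]
Moreover, $k_i(t)=e^{(t-i-1)\Del}k_i(i+1)$ for $t\ge i+1$. Since either $\sigma=0$ or $\mu=\mu_1$, we obtain
\begin{equation}\label{ki}
\|k_i(t)^\circ\|_\infty\le C\sigma\lam^{-1}M(i)^2e^{-\mu(t-i)}\qquad\mbox{for all }t\ge i .
\end{equation}
The number $X:=\sup_{t\ge0}M(t)/(\lam e^{-\beta t}+1)$ is finite, and $\lam^{-1}M(i)^2\le\|z\|_\infty X(\lam e^{-\beta i}+1)$. As $\beta<\mu$ and $\|e^{t\Del}z^\circ\|_\infty\le Ce^{-\mu t}$, it follows that
\[
\|g(\cdot,t)\|_\infty\le C(1+\sigma X)(\lam e^{-\beta t}+1).
\]
By (\ref{mass}) with $\rho=a$, the function $y:=\io v+E_a$ satisfies $y'+ay\le2m\|g\|_\infty+C$. Since $\beta<a$, it obeys a bound of the same form as $g$. Because $M(t+1)\le C\io v(\cdot,t)$ and $M\le\lam\|z\|_\infty$, we arrive at $X\le C(1+\sigma X)$. This proves (\ref{M}) for small $\sigma_0$.

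For $i\le T_2$ we have $\lam^{-1}\le\lam e^{-\mu'i}$, so that (\ref{M}) and $\mu'<2\beta$ improve (\ref{ki}) to
\begin{equation}\label{ki2}
\|k_i(t)^\circ\|_\infty\le C\sigma\lam e^{-\mu'i}e^{-\mu(t-i)}.
\end{equation}
If $a<\mu$, then $\mu'<\mu$, and summation yields (\ref{g}) with $b=1$. If $\sigma=0$, then (\ref{g}) holds with $b=1$ because $\|e^{t\Del}(z^\circ-\psi)\|_\infty\le Ce^{-\mu^+t}$.

In the remaining case, $\mu=\mu_1$ is simple and $\mu<\mu'<\mu^+$. For $i\le T_2$ we write $k_i(i+1)^\circ=b_i\psi+r_i$ with $r_i\perp\psi$. Then $|b_i|+\|r_i\|_\infty\le C\sigma\lam e^{-\mu'i}$, and hence
\[
b:=1+\lam^{-1}\sum_{i\le T_2}b_ie^{\mu(i+1)}
\]
lies in $[\frac12,2]$ if $\sigma_0$ is small. For $t\le T_2$, the difference in (\ref{g}) equals
\[
\lam e^{t\Del}(z^\circ-\psi)+\sum_{i\le t-1}e^{(t-i-1)\Del}r_i+k_{\lfloor t\rfloor}(t)^\circ-\sum_{t-1<i\le T_2}b_ie^{\mu(i+1-t)}\psi .
\]
Since $\|e^{\tau\Del}r_i\|_\infty\le Ce^{-\mu^+\tau}\|r_i\|_\infty$, and by (\ref{ki2}), each of these four terms is bounded by $C\lam e^{-\mu't}$.
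\qed

We fix $\eps_0\in(0,1]$ in Theorem \ref{theo3} so small that $\sigma\le\sigma_0$ whenever $\eps\le\eps_0$.

\section{Fast motility: A lower bound for the entropy dissipation}\label{sec5}

The signal will be compared with a reference function $V$ whose form depends on the mean density. Together with it we define the dissipation $D$:
\begin{equation}\label{VD}
\begin{array}{lll}
a>\mu:\quad & V=A(c+\psi)\mbox{ with some }A>0,\quad & \displaystyle D:=\io V|\na\ell|^2+\io UF(V,v-V),\\[3mm]
a\le\mu: & V=\ov v, & \displaystyle D:=\io V|\na\ell|^2 .
\end{array}
\end{equation}
In the first case, $U:=\mu c/(c+\psi)$ is integrable, with $\ov U=\min\{a,a_\star\}>\mu$. Here $V$ may have zeros, but these form a null set, which is omitted from the integrals.

We need to know that $R$ is dissipated at a rate strictly larger than $\mu$. The first step is to control the logarithmic singularity of $F$ on the set where $v$ is much smaller than $V$.

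\begin{lem}\label{lem51}
Let $V\in C^1(\bom)$ be positive almost everywhere, and let $0<r_1<r_2$. Then there is $C=C(\Om,V,r_1,r_2)>0$ such that for each positive $v\in C^1(\bom)$, with $B:=\{v<V-r_1\}$ we have
\[
\int_{B\cap\{V\ge r_2\}}F(V,v-V)\le C|B|+C|B|^{1/3}\Big\{R+\io V|\na\ell|^2\Big\}.
\]
\end{lem}
\proof
Fix $r\in(r_1,r_2)$, let $\ell_0:=-\ln(1-r_1/r)>0$, and consider the Lipschitz function
\[
f:=(V-r)_+\,(-\ell-\ell_0)_+ .
\]
Where $f>0$ we have $V>r$ and $v<V(1-r_1/r)<V-r_1$, so that $\{f>0\}\subset B$. On $\{f>0\}$, furthermore, $1+|\ell|\le CV(e^\ell-1-\ell)$, and hence
\[
f+|\na f|\le C\big(|\ell|+V|\na\ell|\big)\le C\big(F(V,v-V)+V|\na\ell|^2\big).
\]
As $W^{1,1}(\Om)\hookrightarrow L^{3/2}(\Om)$, this shows that
\[
\io f\le|B|^{1/3}\|f\|_{3/2}\le C|B|^{1/3}\Big\{R+\io V|\na\ell|^2\Big\}.
\]
It remains to note that $F(V,v-V)\le-V\ell\le C(1+f)$ on $B\cap\{V\ge r_2\}$.
\qed

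If $a>\mu$ and $v-V$ is constant, then both $U$ and $F(V,v-V)$ are nonincreasing functions of $V$. Chebyshev's integral inequality then gives $\io UF(V,v-V)\ge\ov UR$, and $\ov U>\mu$. The next lemma is a stable version of this observation.

\begin{lem}\label{lem52}
There exist $\omega>\mu$, $\delta>0$ and $C>0$ with the following property. If $v\in C^1(\bom)$ is positive, if $V$ is as in (\ref{VD}), and if $\|(v-V)^\circ\|_1\le\delta\ov V$, then
\begin{equation}\label{coer}
D\ge\omega R-C\|(v-V)^\circ\|_1 .
\end{equation}
\end{lem}
\proof
We write $y:=v-V$. By homogeneity we may assume that $V=1$ if $a\le\mu$, and that $V=c+\psi$ if $a>\mu$.

{\em The case $a\le\mu$.} Here $y=y^\circ$. The set $B:=\{y<-\frac12\}$ satisfies $|B|\le2\|y\|_1$, and $F(1,y)\le|y|$ outside $B$. Lemma \ref{lem51} with $r_1=\frac12$ and $r_2=1$ gives
\[
R\le C\|y\|_1+C\delta^{1/3}(R+D).
\]
For small $\delta$ this implies (\ref{coer}) with $\omega=\mu+1$.

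{\em The case $a>\mu$.} Choose $K$ so large that the continuous function $U_K:=\min\{U,K\}$ has mean $\omega_1>\mu$. As $U<\mu$ where $\psi>0$, this function is not constant. With $r_2:=\mu c/\omega_1$ we therefore have $\min V<r_2$, and $U_K\ge\omega_1$ holds exactly where $V\le r_2$. We fix numbers with
\[
\min V<r'<r_0<r_1<r_2 .
\]
On the set $\{V\le r'\}$, which has positive measure, we have $\ov y+y^\circ=y>-r'$. Integrating over this set shows that $\ov y\ge-r_0$ if $\delta$ is small. Consequently, $B:=\{y<-r_1\}$ satisfies
\begin{equation}\label{B}
|B|\le\frac{\|y^\circ\|_1}{r_1-r_0}.
\end{equation}
The function $G(s):=F(r_2,\max\{s,-r_1\})$ is nonnegative and globally Lipschitz on $\R$. By the monotonicity properties of $F$,
\[
F(V,y)\ge G(y)\quad\mbox{on }\{V\le r_2\},\qquad F(V,y)\le G(y)\quad\mbox{on }\{V>r_2\}\setminus B .
\]
In view of the sign of $U_K-\omega_1$, we obtain the pointwise inequality
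\[
(U_K-\omega_1)F(V,y)\ge(U_K-\omega_1)G(y)-\omega_1F(V,y)\,{\bf 1}_{B\cap\{V>r_2\}} .
\]
Since $U_K-\omega_1$ has mean zero,
\[
\io(U_K-\omega_1)G(y)=\io(U_K-\omega_1)\big(G(y)-G(\ov y)\big)\ge-C\|y^\circ\|_1 .
\]
Using Lemma \ref{lem51} and (\ref{B}) we conclude that
\[
D\ge\io V|\na\ell|^2+\omega_1R-C\|y^\circ\|_1-C\delta^{1/3}\Big\{R+\io V|\na\ell|^2\Big\}.
\]
For small $\delta$ this gives (\ref{coer}) with $\omega=\frac12(\mu+\omega_1)$.
\qed

\section{The final state. Proof of Theorem \ref{theo3} and Corollary \ref{cor4}}\label{sec6}

With $b$ from Lemma \ref{lem42}, we now specify the reference function in (\ref{VD}) by
\[
V(x,t):=b\lam e^{-\mu t}\big(c+\psi(x)\big)\quad\mbox{if }a>\mu,\qquad\qquad V(t):=\ov{v(\cdot,t)}\quad\mbox{if }a\le\mu .
\]
In the second case we put $U(t):=\ov{uv}/\ov v\ge0$. In both cases we then have $V_t=\Del V-UV$ wherever $V>0$. We also fix
\[
\gamma\in\big(\mu,\min\{\mu',\omega\}\big)\ \mbox{ if }a>\mu,\qquad\gamma:=\mu\ \mbox{ if }a=\mu,\qquad\gamma:=\mu'\ \mbox{ if }a<\mu .
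\]
Then $\alpha\le\gamma<\omega$, and (\ref{split}) and (\ref{g}) show that
\begin{equation}\label{d}
(v-V)^\circ=h+d,\qquad\mbox{where }d:=g-V^\circ\mbox{ satisfies }\ \|d(\cdot,t)\|_\infty\le C\lam e^{-\gamma t}\ \mbox{ on }[0,T_2].
\end{equation}

The following counterpart of Theorem \ref{theo2} admits both singular patterns and nonlinear motilities.

\begin{lem}\label{lem61}
For every $\rho\in\PP$,
\begin{equation}\label{main}
(R+E_\rho)'+D+\|\na h\|_2^2\le C\lam e^{-\gamma t}\qquad\mbox{for all }t\in(0,T_2].
\end{equation}
\end{lem}
\proof
We claim that
\begin{equation}\label{claim}
R'+D\le-\la u-\rho,v-V\ra .
\end{equation}
If $a\le\mu$, this follows from Lemma \ref{lem31}, because $U\ge0$ is spatially constant and $v-V$ has mean zero.

If $a>\mu$, we apply Lemma \ref{lem31} with $c+\eta$ in place of $c$ and let $\eta\searrow0$. Both $R$ and
\[
R'=\io\Big(1-\frac Vv\Big)v_t+\mu\io(V\ln v-V\ln V)
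\]
converge locally uniformly with respect to $t>0$. The right-hand side of (\ref{R}) converges by dominated convergence, as $1/(c+\psi)$ is integrable, and Fatou's lemma applies to the dissipative terms. Thus $R'+D\le-\la u-U,v-V\ra$. Now $\rho-U$ is a nonnegative measure carried by $\{c+\psi=0\}$, so that $\la\rho-U,v-V\ra=\la\rho-U,v\ra\ge0$. This proves (\ref{claim}).

The right-hand side of (\ref{claim}) equals $-\la u-\rho,h+d\ra$. Adding (\ref{E}) and using (\ref{d}) yields (\ref{main}).
\qed

We next check that the forcing in (\ref{main}) eventually becomes small relative to the signal. This requires an argument only at the threshold $a=\mu$.

\begin{lem}\label{lem62}
For each $K>0$ there are $t_K>0$ and $\lam_K>0$ such that $\ov V(t)\ge K\lam e^{-\gamma t}$ whenever $t\ge t_K$ and $\lam\ge\lam_K$.
\end{lem}
\proof
If $a>\mu$, then $\ov V=bc\lam e^{-\mu t}$ and $\gamma>\mu$. If $a\le\mu$, we let $J(t):=\ov{\ln v(\cdot,t)}+at-\ln\lam$. Then $J(0)=\ov{\ln z}$, and by the equation for $v$ and Jensen's inequality,
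\[
J'=\frac1{|\Om|}\io|\na\ln v|^2\ge0\qquad\mbox{and}\qquad\ov V(t)\ge\lam e^{-at}e^{J(t)} .
\]
This settles the case $a<\mu$, in which $\gamma>a$.

Suppose that $a=\mu$ and that the claim fails. Then there are solutions $(u_j,v_j)$ with $\lam_j\to\infty$, and times $t_j\to\infty$, for which $J_j(t_j)$ is bounded from above. As $J_j$ is nondecreasing, we may assume that $t_j\le\frac{\ln\lam_j}{2\mu}$. We can pick $s_j\in[t_j/2,t_j]$ with $J_j'(s_j)\to0$, and we set
\[
f_j:=\lam_j^{-1}e^{\mu s_j}v_j(\cdot,s_j).
\]
The means $J_j(s_j)$ of $\ln f_j$ are bounded, and $\|\na\ln f_j\|_2\to0$. Along a subsequence, $f_j$ therefore tends to a constant almost everywhere. On the other hand, (\ref{g}) and Lemma \ref{lem41} give
\[
\|f_j^\circ-b_j\psi\|_2\le Ce^{-(\mu'-\mu)s_j}+C\lam_j^{-1/2}\to0
\]
with certain $b_j\in[\frac12,2]$. Along a further subsequence, the constants $f_j-f_j^\circ$ thus converge almost everywhere to a nonconstant function, which is impossible.
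\qed

In the rest of this section we consider an arbitrary sequence of solutions with $\lam\to\infty$, along which $u_0$ and $\Phi$ may vary. We suppress the index, and all limits refer to this sequence. The next lemma finds a time at which the relative entropy is small in absolute terms although the signal is still large.

\begin{lem}\label{lem63}
For large $\lam$ there exist intervals $I\subset(0,T_1]$ of length one and times $t_\star\in I$ such that
\[
\inf_I\ov V\to\infty,\qquad\sup_IR\le C,\qquad\int_I\big(D+\|\na h\|_2^2\big)\,dt\to0\qquad\mbox{and}\qquad R(t_\star)\to0 .
\]
\end{lem}
\proof
Let $S:=\frac{\ln\lam}\gamma$. By Lemma \ref{lem62}, $Q:=\inf_{t\ge S}\lam^{-1}e^{\gamma t}\ov V(t)\to\infty$. Since $\gamma>\beta$, also
\[
L:=\min\Big\{\frac{\ln Q}{2\gamma}\,,\,T_1-S\Big\}\to\infty,\qquad\mbox{and}\qquad\ov V\ge\sqrt Q\quad\mbox{on }[S,S+L].
\]
From (\ref{d}) and Lemma \ref{lem41} we know that $\|(v-V)^\circ\|_1\le C(\lam e^{-\gamma t}+1)$ on $[0,T_2]$, and $\lam e^{-\gamma t}\ge1$ for $t\le S$. Again by Lemma \ref{lem62}, there is thus a fixed $t_0>0$ such that for large $\lam$, Lemma \ref{lem52} applies at all times in $[t_0,S+L]$.

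Take any $\rho\in\PP$ and let $Y:=R+E_\rho$. As $z$ is positive in $\bom$, we have $Y(0)\le C\lam$, and hence $Y(t_0)\le C\lam$ by (\ref{main}). Combining (\ref{main}) with (\ref{coer}) and the boundedness of $E_\rho$ gives
\[
Y'+\omega Y\le C\big(\lam e^{-\gamma t}+1\big)\qquad\mbox{on }[t_0,S].
\]
Because $\omega>\gamma$, it follows that $Y(S)\le C$. An integration of (\ref{main}) now shows that
\[
\sup_{[S,S+L]}R+\int_S^{S+L}\big(D+\|\na h\|_2^2\big)\,dt\le C .
\]
We may therefore choose $I\subset[S+\frac L2,S+L]$ such that the integral over $I$ is at most $C/L$, and then $t_\star\in I$ such that $D+\|\na h\|_2^2\le C/L$ at $t_\star$. Since $\|d(\cdot,t_\star)\|_\infty\le Ce^{-\gamma L/2}$, from (\ref{coer}) and the Poincar\'e inequality we obtain that $R(t_\star)\to0$.
\qed

On this interval the cell distribution can be read off from the equation for $v$.

\begin{lem}\label{lem64}
There exist a subsequence and $\rho\in\PP$ such that $E_\rho(t_\star)\to0$.
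\end{lem}
\proof
Along a subsequence, the averages $\rho_I:=\int_Iu(\cdot,t)\,dt$ converge weakly-$\star$ to some $\rho\in\MM_a$, so that $N\rho_I\to N\rho$ in $L^2(\Om)$. The functions
\[
p(\cdot,t_\star)-N\rho_I=\int_I\big(p(\cdot,t_\star)-p(\cdot,t)\big)\,dt-\int_Ih(\cdot,t)\,dt
\]
tend to zero in $(W^{1,2}(\Om))^\star$, because $p_t=-\Del h$ and $\int_I\|\na h\|_2^2\,dt\to0$. Being bounded in $W^{1,4/3}(\Om)$, they also tend to zero in $L^2(\Om)$. Hence $E_\rho(t_\star)\to0$.

To see that $\rho\in\PP$, let $\zeta\in C^1(\bom)$, and in the case $a>\mu$ assume that $c+\psi>0$ on $\Gamma:={\rm supp}\,\zeta$. On $\Gamma$ we then have $V\ge\ov V/C_\zeta$ and $|\na\ln V|\le C_\zeta$ with some $C_\zeta>0$, so that by Lemma \ref{lem63},
\[
\int_I\int_\Gamma|\na\ell|^2\to0\qquad\mbox{and}\qquad\sup_I\int_\Gamma\big(e^\ell-1-\ell\big)\to0 .
\]
The latter implies that $\sup_I\int_\Gamma|\ell|\to0$. Subtracting the equations for $\ln v$ and $\ln V$ gives
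\[
u-U=-\ell_t+\Del\ell+|\na\ell|^2+2\na\ln V\cdot\na\ell\qquad\mbox{on }\Gamma .
\]
We multiply this by $\zeta$ and integrate by parts to obtain
\[
\int_I\io(u-U)\zeta\to0 .
\]
If $a\le\mu$, then $U$ is spatially constant, so that $\la\rho,\zeta\ra=0$ whenever $\ov\zeta=0$. Thus $\rho=a$. If $a>\mu$, then $\rho$ coincides with $U$ outside the closed null set $\{c+\psi=0\}$. Hence $\rho-U$ is a nonnegative measure carried by this set, and its mass is $(a-\ov U)|\Om|$. In both cases $\rho\in\PP$.
\qed

It remains to carry this information through the stage in which the cells slow down.\\[5pt]
\proofof{Theorem \ref{theo3}}
It is sufficient to show that every sequence of solutions with $\lam\to\infty$ has a subsequence along which $u_\infty$ converges to an element of $\PP$. Take the subsequence and $\rho$ from Lemma \ref{lem64}. Then $(R+E_\rho)(t_\star)\to0$, and $\lam e^{-\gamma t_\star}\le e^{-\gamma L/2}\to0$ by the choice of $I$ in Lemma \ref{lem63}. Integrating (\ref{main}) from $t_\star\le T_1$ we find that
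\begin{equation}\label{end}
\sup_{[T_1,T_2]}E_\rho+\int_{T_1}^{T_2}\|\na h\|_2^2\,dt\to0 .
\end{equation}
By (\ref{P}) there is $c_1>0$ such that $\la\rho,v\ra\ge c_1\io v$. On $[T_1,T_2]$, moreover, (\ref{g}) gives $\|g\|_\infty\le C\lam e^{-\alpha T_1}=C\lam^{-1/3}$. According to (\ref{mass}), the function $y:=\io v+E_\rho$ therefore satisfies
\[
y'+c_1y\le C\lam^{-1/3}+c_1E_\rho\qquad\mbox{on }[T_1,T_2],
\]
and $y(T_1)\le C$ by (\ref{M}). Since $T_2-T_1\to\infty$, this and (\ref{end}) show that $\io v\to0$ uniformly on $[T_2-1,T_2]$.

By (\ref{end}) we can choose $t'\in[T_2-1,T_2]$ with $\|\na h(\cdot,t')\|_2\to0$. Then $w(\cdot,t')=p(\cdot,t')+h(\cdot,t')\to N\rho$ in $L^2(\Om)$. Finally, (\ref{Phi}) allows us to apply (\ref{tail}) with $\Lambda\le1+\|z\|_\infty$, so that
\[
\|Nu_\infty-N\rho\|_1\le2\Lambda\io v(\cdot,t')+\|w(\cdot,t')-N\rho\|_1\to0 .
\]
As $N\MM_a$ is relatively compact in $L^2(\Om)$, we conclude that ${\rm dist}(u_\infty,\rho)\to0$.
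\qed

The explicit statements now reduce to properties of eigenfunctions.\\[5pt]
\proofof{Corollary \ref{cor4}}
(i) At any $x_0\in Z$ we have $\na\psi(x_0)=0$. If $x_0\in\partial\Om$, this follows from minimality for the tangential derivatives and from the boundary condition for the normal one. Thus $c_\star+\psi\le C|x-x_0|^2$, so that $1/(c_\star+\psi)$ is not integrable when $n\le2$.

(ii) Here $\mu=1$, and $\psi$ is a positive multiple of $\pm\cos x$. For $s\in(0,1)$ the mean of $(1\pm s\cos x)^{-1}$ over $(0,\pi)$ is $(1-s^2)^{-1/2}$, which equals $a$ for $s=\sqrt{1-a^{-2}}$.

(iii) By scaling we may assume that $\Om=B_1(0)$. Let $j_1$ be the spherical Bessel function of order one, and let $k\approx2.08$ be the first positive zero of $j_1'$. Then $\mu_1=k^2$, and up to a positive factor,
\[
\psi(x)=-j_1(k|x|)\,\frac{x\cdot x_0}{|x|}\qquad\mbox{with some }x_0\in\partial\Om .
\]
The function $j_1$ is strictly increasing on $[0,k]$, and Bessel's equation gives $j_1''(k)=-(1-2k^{-2})j_1(k)<0$. Hence $Z=\{x_0\}$, and near $x_0$ we have
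\[
c_\star+\psi(x)=\big(j_1(k)-j_1(k|x|)\big)+j_1(k|x|)\Big(1-\frac{x\cdot x_0}{|x|}\Big)\ge c_2|x-x_0|^2
\]
with some $c_2>0$. Since $n=3$, this shows that $a_\star<\infty$. For $a>a_\star$, the set $\PP$ consists of the single measure named in (iii).
\qed

\begin{thebibliography}{99}\small
\bibitem{Ama} {\sc Amann, H.:} Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems. In: {\em Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner-Texte Math. {\bf 133}, 9--126 (1993)
\bibitem{BB} {\sc Ba\~nuelos, R., Burdzy, K.:} On the ``hot spots'' conjecture of J.~Rauch. J. Funct. Anal. {\bf 164}, 1--33 (1999)
\bibitem{CLS} {\sc Cheng, X., Lai, X., Song, X.:} Nonlinear stability of nonconstant steady states in chemotaxis--consumption systems with general motility. arXiv:2609.34202
\bibitem{Fu} {\sc Fu, X., et al.:} Stripe formation in bacterial systems with density-suppressed motility. Phys. Rev. Lett. {\bf 108}, 198102 (2012)
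\bibitem{FJ} {\sc Fujie, K., Jiang, J.:} Global existence for a kinetic model of pattern formation with density-suppressed motilities. J. Differential Equations {\bf 269}, 5338--5378 (2020)
\bibitem{FS} {\sc Fujie, K., Senba, T.:} Global existence and infinite time blow-up of classical solutions to chemotaxis systems of local sensing in higher dimensions. Nonlinear Anal. {\bf 222} (2022); arXiv:2102.12080
\bibitem{Heg} {\sc Hegenbart, M.:} Emergence of large densities in a chemotaxis system with signal-dependent motility. arXiv:2610.36934
\bibitem{Kaw} {\sc Kawasaki, K., Mochizuki, A., Matsushita, M., Umeda, T., Shigesada, N.:} Modeling spatio-temporal patterns generated by Bacillus subtilis. J. Theor. Biol. {\bf 188}, 177--185 (1997)
\bibitem{Lau1} {\sc Lauren\c{c}ot, Ph.:} Long term spatial homogeneity for a chemotaxis model with local sensing and consumption. arXiv:2303.15044
\bibitem{Lau2} {\sc Lauren\c{c}ot, Ph.:} Large time convergence for a chemotaxis model with degenerate local sensing and consumption. arXiv:2304.00807
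\bibitem{LW} {\sc Li, G., Winkler, M.:} Relaxation in a Keller-Segel-consumption system involving signal-dependent motilities. arXiv:2206.13292
\bibitem{Lie} {\sc Lieberman, G.M.:} {\em Second Order Parabolic Differential Equations.} World Scientific, 1996
\bibitem{Lun} {\sc Lunardi, A.:} {\em Analytic Semigroups and Optimal Regularity in Parabolic Problems.} Birkh\"auser, 1995
\bibitem{MMP} {\sc Michel, P., Mischler, S., Perthame, B.:} General relative entropy inequality: an illustration on growth models. J. Math. Pures Appl. {\bf 84}, 1235--1260 (2005)
\bibitem{TW} {\sc Tao, Y., Winkler, M.:} Effects of signal-dependent motilities in a Keller-Segel-type reaction-diffusion system. Math. Models Methods Appl. Sci. {\bf 27}, 1645--1683 (2017)
\bibitem{Tos} {\sc Toscani, G.:} Finite time blow up in Kaniadakis--Quarati model of Bose--Einstein particles. Comm. Partial Differential Equations {\bf 37}, 77--87 (2012)
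\bibitem{Win10} {\sc Winkler, M.:} Aggregation vs. global diffusive behavior in the higher-dimensional Keller-Segel model. J. Differential Equations {\bf 248}, 2889--2905 (2010)
\bibitem{WinNon} {\sc Winkler, M.:} Stabilization despite pervasive strong cross-degeneracies in a nonlinear diffusion model for migration-consumption interaction. Nonlinearity {\bf 36}, 4438--4469 (2023)
\bibitem{Win} {\sc Winkler, M.:} A quantitative strong parabolic maximum principle and application to a taxis-type migration-consumption model involving signal-dependent degenerate diffusion. Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire {\bf 41}, 95--127 (2024); arXiv:2209.12724
\bibitem{Win26} {\sc Winkler, M.:} Uniqueness and large-time continuous dependence in a doubly degenerate nutrient taxis system. arXiv:2610.36117
\end{thebibliography}
\end{document}
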